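\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cB{{\mathcal B}}
\def\hw{\hookrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Linear embeddings into grassmannians and spinor grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism between rational homogeneous varieties of Picard number one is linear if it pulls $\cO(1)$ back to $\cO(1)$. We determine all linear morphisms from such a variety, of any Dynkin type, to an ordinary, orthogonal or symplectic grassmannian. This includes the spinor targets left open by Penkov and Tsanov, where the answer contains twisted embeddings and a sporadic embedding $GO(3,V_9)\hw GO(8,V_{16})$. It follows that their equivariance theorem holds for all classical targets. We show that it fails for a target of type $E_8$.

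Finally, we classify the linear embeddings of linear ind-grassmannians into the spinor ind-grassmannian.
\end{abstract}

\maketitle

\section*{Introduction}

A rational homogeneous variety $X$ of Picard number one has a distinguished ample line bundle $\cO_X(1)$, and with it a notion of line. The simplest morphisms $\varphi:X\to Y$ between two such varieties are the {\it linear} ones, for which $\varphi^*\cO_Y(1)\cong\cO_X(1)$. Penkov and Tikhomirov \cite{PTi} described them, under some restrictions on dimensions, for two grassmannians of the same type. Penkov and Tsanov \cite{PT} treated linear embeddings between ordinary, orthogonal and symplectic grassmannians of possibly different types, and between the corresponding ind-grassmannians, provided that the target is not of spinor type. For spinor targets these papers cover spinor sources and closed orbits of simple Levi subgroups. Related results in incidence geometry concern subgeometries of Lie incidence geometries \cite{CKS} and isometric embeddings of half-spin graphs \cite{Pankov}.

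A spinor target is harder because its tautological embedding into an ordinary grassmannian has degree two, so the reduction used in \cite{PT} is not available. In this paper we remove the restriction on the target. We also allow the source to be any $G/P$ of Picard number one, exceptional types included, and we do not assume that $\varphi$ is an embedding.

The answer is read off the Dynkin diagram. Each {\it arm} of the diagram ending at the marked node realizes $X$ as a family of projective spaces $\PP(\cU_x)$ on another homogeneous variety $Z$. Every linear morphism into a non-spinor grassmannian comes from an arm and a linear projection of $Z$. For spinor targets this construction can be twisted by a section of $\Lambda^2\cU^*$. Our main result, Theorem \ref{main}, shows that, up to standard extensions, the only other linear embeddings into spinor grassmannians are isomorphisms and
$$
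Q^5\hw GO(4,V_8),\qquad GO(3,V_9)\hw GO(8,V_{16}).
$$

The paper is organized as follows. Section \ref{S1} introduces arms. Section \ref{S2} treats non-spinor targets, and points out some projections which have to be added to the lists in \cite{PT}. Section \ref{S3} treats spinor targets. In section \ref{S4} we extend the equivariance theorem of \cite{PT} to all classical targets and disprove its extension to exceptional targets. We do not classify linear embeddings into exceptional targets. Section \ref{S5} deals with ind-grassmannians.

Passing from a linear morphism to the induced morphism on a family of projective spaces is an idea of \cite{PTi}, and the relation of such families to subdiagrams is explained by Landsberg and Manivel \cite{LM}. We perform these passages on the full flag variety of $G$, where they become computations with weights.

\section{Definitions and preliminaries}\label{S1}

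\subsection{Grassmannians and linear morphisms}

We work over $\CC$ and use the notation of \cite{PT}. Thus $V_n$ has dimension $n$, and a {\bf grassmannian} is one of the varieties $G(k,V)$, $GO(k,V)$, $GS(k,V)$ of $k$-dimensional subspaces of $V$, isotropic in the last two cases for a non-degenerate symmetric or symplectic form. The variety $GO(n-1,V_{2n})$, of Picard number two, is not counted. The {\bf spinor grassmannian} $GO(n,V_{2n})\cong GO(n-1,V_{2n-1})$ is one of the two families of maximal isotropic subspaces. We write $\tau$ for the tautological embedding into $G(k,V)$, which is the identity for an ordinary grassmannian, and $\Ann U\subset V^*$ for the annihilator of $U\subset V$.

A {\bf standard extension} $GO(m,V_{2m})\hw GO(n,V_{2n})$ is given by an isotropic subspace $K\subset V_{2n}$ and an isometry $V_{2m}\cong K^\perp/K$. It sends a subspace to its preimage in $K^\perp$.

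A {\bf generalized grassmannian} is a variety $X=X_\alpha=G/P$, where $G$ is simple and simply connected and $P$ is the maximal parabolic subgroup of a simple root $\alpha$. We put $V_X=H^0(\cO_X(1))^*$. A linear morphism $\varphi:X\to Y$ is induced by a linear map $\hat\varphi:V_X\to V_Y$. A projective space or a quadric {\bf on} $Y$ is a linearly embedded one.

Simple roots are numbered as in Bourbaki. For the source $X$ we take $G$ to cover ${\rm Aut}^0X$. This excludes the pairs $(B_m,\alpha_m)$, $(C_m,\alpha_1)$, $(G_2,\alpha_1)$, whose varieties also arise from larger groups.

\subsection{Subbundles on the flag variety}

Let $\cB=G/B$. Each simple root $\gamma$ defines a $\PP^1$-fibration $\pi_\gamma$ of $\cB$, whose fibres we call {\bf $\gamma$-curves}. For a weight $\lambda$ put $\lambda_\gamma=\langle\lambda,\gamma^\vee\rangle$, and let $\cO(\lambda)$ be the line bundle of degree $\lambda_\gamma$ on $\gamma$-curves. The relative tangent bundle of $\pi_\gamma$ is $\cO(\gamma)$, and $\cO_{X_\alpha}(1)$ pulls back to $\cO(\omega_\alpha)$, where $\omega_\alpha$ is the fundamental weight.

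We use the following parts of the Borel--Weil--Bott theorem \cite{Bott}. The bundle $\cO(\lambda)$ has sections only for dominant $\lambda$. If $H^1(\cO(\lambda))\ne0$, then no coefficient of $\lambda$ is $-1$, and $\lambda-(\lambda_\gamma+1)\gamma$ is dominant for some simple root $\gamma$. The sections of an irreducible homogeneous bundle on $X$ form an irreducible or zero module. Such a bundle has only scalar endomorphisms \cite{Ramanan}.

We identify a morphism $\cB\to G(l,V)$ with a subbundle $C\subset V\otimes\cO$, and define its {\bf degree} by $\det C^*=\cO(\deg C)$. This is a dominant weight, and $C$ is constant on $\gamma$-curves if and only if $(\deg C)_\gamma=0$. So linear morphisms $X_\alpha\to G(l,V)$ are the subbundles of degree $\omega_\alpha$. Linear morphisms to spinor grassmannians are the maximal isotropic subbundles of degree $2\omega_\alpha$.

If $(\deg C)_\gamma=1$, then along each $\gamma$-curve $C$ runs through a pencil. The intersections and the spans of these pencils are subbundles $C^-\subset C\subset C^+$, which depend on the choice of $\gamma$.

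\begin{lemma}\label{pm}
Let $(\deg C)_\gamma=1$, and let $C\subset D$ have corank one.
\begin{enumerate}
\item[\rm (i)] $\deg C^-+\deg C^+=2\deg C-\gamma$.
\item[\rm (ii)] If $(\deg D)_\gamma=0$, then $D=C^+$.
\item[\rm (iii)] If $(\deg D)_\gamma=1$, then $C^-\subset D^-$, $D=C+D^-$, and $\deg C^-=\deg C-\deg D+\deg D^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential along $\gamma$-curves identifies $\cO(\gamma)$ with $(C/C^-)^*\otimes(C^+/C)$, which gives (i). Part (ii) is clear. In (iii), on a $\gamma$-curve we have $C^-=H^0(C)$, $D^-=H^0(D)$, $H^1(C)=0$ and $D/C\cong\cO$. Hence $D^-/C^-\to D/C$ is an isomorphism.
\end{proof}

\subsection{Arms}

Put $N(\gamma)=2\omega_\gamma-\gamma$. This is a dominant weight supported on the neighbours of $\gamma$ in the Dynkin diagram.

\begin{definition}
An {\bf arm} of $X=X_\alpha$ is a sequence of distinct simple roots $\beta_1,\dots,\beta_k=\alpha$, $k\ge1$, such that the weights $\varpi_0=0$, $\varpi_i=\omega_{\beta_i}$ satisfy
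$$
N(\beta_i)=\varpi_{i-1}+\varpi_{i+1}\qquad(1\le i<k).
$$
Its {\bf end} is $Z=X_{\beta_1}$. A linear map $\nu:V_Z\to W$ is {\bf admissible} if $\PP(\ker\nu)\cap Z=\emptyset$.
\end{definition}

Given an arm, let $\cU_0=0$, let $\cU_1\subset V_Z\otimes\cO$ be the tautological line bundle, and let $\cU_{i+1}=\cU_i^+$ with respect to $\beta_i$. By induction, Lemma \ref{pm} gives $\cU_i^-=\cU_{i-1}$ and $\deg\cU_i=\varpi_i$. Thus $\cU=\cU_k$ is a homogeneous bundle on $X$. Its fibre is the standard module of the Levi factor of type $A_{k-1}$ with roots $\beta_1,\dots,\beta_{k-1}$. The spaces $\PP(\cU_x)$ therefore lie on $Z$ and cover it, and $\nu$ is admissible exactly when it is injective on every $\cU_x$.

\begin{example}\label{arms}
Every $X$ has the {\bf trivial arm}, with $k=1$ and $Z=X$. The other arms of grassmannians are of two kinds.
\begin{itemize}
\item The {\bf tautological arms} of $G(k,T)$, $GS(k,T)$ and non-spinor $GO(k,T)$, $k\ge2$. Here $\cU$ is the tautological bundle and $Z$ is $\PP(T)$ or the quadric in it. An ordinary grassmannian is to be considered in both of its presentations.
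\item The {\bf spinor arms} of $GO(m-2,V_{2m})$ and $GO(m-2,V_{2m-1})$, $m\ge4$. Here $k=2$ and $Z\cong GO(m,V_{2m})$.
\end{itemize}
\end{example}

\begin{lemma}\label{arm}
If $N(\alpha)=\mu+\mu'$ with $\mu,\mu'$ dominant, then $\mu$ or $\mu'$ equals $\varpi_{k-1}$ for some arm of $X_\alpha$.
\end{lemma}

\begin{proof}
Call $\gamma$ ordinary if $N(\gamma)$ is a sum of at most two distinct fundamental weights. At most one simple root is not ordinary, namely the branch node or the long root on the multiple edge. For that root $N$ is a sum of at most three fundamental weights. Remove $\alpha$ from the diagram. Any component consisting of ordinary roots, followed by $\alpha$, is an arm.

If $\mu$ or $\mu'$ is zero, take the trivial arm. Assume that both are nonzero. If $\alpha$ is not ordinary, then one of them is fundamental, and every component gives an arm. If $\alpha$ is ordinary, they are the fundamental weights of neighbours in two different components, and one of these components gives an arm.
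\end{proof}

\section{Linear morphisms into non-spinor grassmannians}\label{S2}

From now on $X=X_\alpha$ is a generalized grassmannian.

\begin{definition}
Fix an arm of $X$, a subspace $K\subset V$ and an admissible map $\nu:V_Z\to V/K$. The associated {\bf arm extension} is the linear morphism $X\to G(k+\dim K,V)$ which sends $x$ to the preimage of $\nu(\cU_x)$.
\end{definition}

\begin{prop}\label{descent}
Let $\deg C=\omega_\alpha$ and $\deg C^-=\varpi_{k-1}$ for some arm. Then there are a chain $K=C_0\subset\dots\subset C_k=C$, with $K$ constant, and an admissible map $\nu:V_Z\to V/K$ such that $C_i/K=\nu(\cU_i)$.
\end{prop}

\begin{proof}
Define $C_{i-1}=C_i^-$ with respect to $\beta_i$, for $i=k,\dots,1$. If $C_i\subset C_{i+1}$ have degrees $\varpi_i,\varpi_{i+1}$, then Lemma \ref{pm} gives $C_i^+=C_{i+1}$ and $\deg C_{i-1}=\varpi_{i-1}$. So $K=C_0$ is constant and $C_1/K\cong\cO(-\varpi_1)$. The latter means that $C_1/K=\nu(\cU_1)$ for an admissible $\nu$. Taking spans along $\beta_i$-curves gives $C_{i+1}/K=\nu(\cU_{i+1})$ successively.
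\end{proof}

\begin{theorem}\label{ordinary}
A morphism $X\to G(l,V)$ is linear if and only if it, or its composition with the duality $G(l,V)\cong G(\dim V-l,V^*)$, is an arm extension.
\end{theorem}

\begin{proof}
If $\deg C=\omega_\alpha$, then $\deg C^-+\deg C^+=N(\alpha)$. Duality preserves degrees and exchanges the roles of $C^-$ and $C^+$. Apply Lemma \ref{arm} and Proposition \ref{descent}.
\end{proof}

\begin{theorem}\label{isotropic}
Let $Y$ be $GS(l,V)$ or a non-spinor $GO(l,V)$, defined by a form $\kappa$. The linear morphisms $X\to Y$ are exactly the following:
\begin{enumerate}
\item[\rm (i)] the arm extensions for which $K$ is isotropic, $\nu(V_Z)\subset K^\perp/K$, and $\nu^*\kappa$ vanishes on every $\cU_x$;
\item[\rm (ii)] the linear morphisms $X\to G(l,I)\subset Y$, where $I\subset V$ is isotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
These morphisms are clearly linear. Conversely, let $C$ be isotropic of degree $\omega_\alpha$. If Proposition \ref{descent} applies to $C$, we obtain (i). Otherwise $\deg C^+=\varpi_{k-1}$ for some arm, and $\deg C^-\notin\{0,\varpi_{k-1}\}$. Applied to $\Ann C$, the proposition gives a chain $C=C_k\subset\dots\subset C_0$ with $\deg C_i=\varpi_i$. Put $C_{k+1}=C^-$.

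Along a $\beta_i$-curve, $C_i$ runs through the pencil between $C_{i+1}$ and $C_{i-1}$. If $C_i$ is isotropic, then $\kappa$ therefore descends to an alternating form on $C_{i-1}/C_{i+1}$. This form is a section of $\cO(\varpi_{i-1}-\deg C_{i+1})$, and it vanishes because the weight is not dominant. By induction the constant subspace $I=C_0$ is isotropic.
\end{proof}

For symmetric $\kappa$, the last condition in (i) says that $\nu^*\kappa$ is a quadratic equation of $Z$, possibly zero.

\begin{rem}\label{proj}
An arm extension is an embedding whenever $\nu$ embeds $Z$ in $\PP(V/K)$. Indeed, $x\mapsto\PP(\cU_x)$ embeds $X$ in the Hilbert scheme of $Z$. This does not require $\nu$ to be injective. For example, the $21$-dimensional variety $GO(7,V_{14})\subset\PP^{63}$ projects isomorphically to $\PP^{43}$, which gives a linear embedding $GO(5,V_{14})\hw G(2,V_{44})$. In \cite{PT} the map $\hat\varphi$ is taken to be injective, and such projections have to be added to Theorems 3.3 and 3.4 there. We do not use those theorems.
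\end{rem}

\section{Linear morphisms into spinor grassmannians}\label{S3}

\subsection{Twisted extensions and special embeddings}

Let $V=V_{2n}$ be an orthogonal space. We assume $n\ge4$, since the smaller spinor grassmannians are projective spaces. A decomposition $V=W\oplus W^*$ into isotropic subspaces gives the linear embeddings
$$
\theta:G(k,W)\hw GO(n,V),\qquad U\mapsto U\oplus\Ann U
$$
of \cite[Section 3.1]{PT}. We generalize them using the classical description of a maximal isotropic subspace by a subspace of $W$ with an alternating form on it \cite{Chevalley}.

\begin{definition}
Fix a decomposition $V=W\oplus W^*$ as above, an arm of $X$, an admissible map $\nu:V_Z\to W$, and $\eta\in H^0(X,\Lambda^2\cU^*)$. The associated {\bf twisted extension} is
$$
\theta_{\nu,\eta}(x)=\{\nu(u)+\xi:\ u\in\cU_x,\ \xi\in W^*,\ (\xi\circ\nu)|_{\cU_x}=\eta_x(u,\cdot)\}.
$$
\end{definition}

This is a maximal isotropic subbundle, and it is an extension of $\cU$ by $\Ann\nu(\cU)$. Its degree is $2\omega_\alpha$, so $\theta_{\nu,\eta}$ is linear. Its projection to $W$ is $\nu(\cU)$. Hence, by Remark \ref{proj}, it is an embedding whenever $\nu$ embeds $Z$. For the trivial arm its image lies in a projective space on $GO(n,V)$.

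Now let $(k,m)$ be $(1,7)$ or $(3,9)$. The spin module of $Spin_m$ is orthogonal, of dimension $8$ or $16$, with weights $\frac12(\pm1,\dots,\pm1)$. Consider the weights having a majority of plus signs among the first $k$ entries. Their weight vectors span a maximal isotropic subspace, which is stable under the parabolic subgroup of $\alpha_k$. The sum of these weights is $2\omega_k$. The orbit of this subspace thus defines equivariant linear embeddings
$$
s_7:Q^5=GO(1,V_7)\hw GO(4,V_8),\qquad s_9:GO(3,V_9)\hw GO(8,V_{16}).
$$
By triality $s_7$ is a hyperplane section of $Q^6$. The embedding $s_9$ reflects the known decomposition $128=84+44$ of a half-spin module of $Spin_{16}$ under $Spin_9$, see \cite{GKRS}.

\begin{theorem}\label{main}
Let $X$ be a generalized grassmannian. A morphism $\varphi:X\to GO(n,V_{2n})$ is linear if and only if one of the following holds.
\begin{enumerate}
\item[\rm (i)] $\varphi$ is a twisted extension.
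\item[\rm (ii)] Up to an isomorphism of the source, $\varphi=\sigma\circ s$, where $\sigma$ is a standard extension and $s$ is $s_7$, $s_9$, or the identity of a spinor grassmannian.
\item[\rm (iii)] $X$ is $Q^3$ or the adjoint variety $G_2/P_2$, the morphism $\varphi$ is not an embedding, and it is a linear morphism to the quadric $Q^6\cong GO(4,V_8)$ followed by a standard extension.
\end{enumerate}
\end{theorem}

Linear morphisms to $Q^6$ are described by Theorem \ref{isotropic}. Only the necessity in Theorem \ref{main} needs proof, and this occupies the next three subsections.

\subsection{A bundle of rank two}

Let $Y,\bar Y$ be the two families of maximal isotropic subspaces of $V$. Call $L\in Y$ and $L'\in\bar Y$ {\bf adjacent} if $\dim L\cap L'=n-1$. We recall three facts, see \cite{LM} and \cite[Section 1.3, Proposition 3.2]{PT}.
\begin{itemize}
\item The lines on $Y$ are the sets $\ell_A=\{L:L\supset A\}$ for $A\in GO(n-2,V)$. The lines $\bar\ell_A$ on $\bar Y$ are defined likewise.
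\item The maps $A\mapsto\ell_A$ and $A\mapsto\bar\ell_A$ are linear embeddings into $G(2,V_Y)$ and $G(2,V_{\bar Y})$.
\item The points of any plane on $Y$ are all adjacent to one $L'\in\bar Y$.
\end{itemize}
A dimension count shows that a subspace $L'$ adjacent to two points of $\ell_A$ contains $A$. For everywhere adjacent subbundles $L,L'$, the line bundles $L/(L\cap L')$ and $L'/(L\cap L')$ are dual, so
\begin{equation}\label{adj}
2\deg(L\cap L')=\deg L+\deg L'.
\end{equation}

Let $L$ be a subbundle of degree $2\omega_\alpha$ with fibres in $Y$. It maps each $\alpha$-curve onto a line $\ell_A$. This defines a subbundle $A\subset L$, the {\bf axis} of $L$. Lemma \ref{pm}(i), applied to $\cB\to\PP(V_Y)$, gives $\deg A=N(\alpha)$. Let $F^*\subset V_{\bar Y}\otimes\cO$ be the subbundle of rank two defined by the lines $\bar\ell_A$.

The bundle $F=F_L$ is globally generated, with determinant $\cO(N(\alpha))$. Both $A$ and $F$ are pullbacks under $\pi_\gamma$ whenever $\gamma$ is not a neighbour of $\alpha$, in particular for $\gamma=\alpha$. Quotients $F\to\cO(\mu)$ correspond to subbundles $L'\supset A$ of degree $2\mu$ with fibres in $\bar Y$. Any such $L'$ is adjacent to $L$. We say that $F$ {\bf splits} if it is a sum of line bundles.

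\begin{prop}\label{split}
If $F$ splits, then $L$ is a twisted extension.
\end{prop}

\begin{proof}
The summands have dominant weights. By Lemma \ref{arm}, one of them is $\cO(\varpi_{k-1})$ for some arm. It gives a subbundle $L_{k-1}$ of degree $2\varpi_{k-1}$ adjacent to $L_k=L$.

Suppose that $1\le i<k$ and that $L_i,L_{i+1}$ are adjacent, of degrees $2\varpi_i,2\varpi_{i+1}$. Being constant on $\beta_i$-curves, $L_{i+1}$ contains the axis $A_i$ of $L_i$. This gives an exact sequence
$$
0\to\cO(\varpi_{i-1})\to F_{L_i}\to\cO(\varpi_{i+1})\to0 .
$$
It splits because $\varpi_{i-1}-\varpi_{i+1}$ has a coefficient $-1$. A splitting gives $L_{i-1}\supset A_i$ of degree $2\varpi_{i-1}$, adjacent to $L_i$ and different from $L_{i+1}$ at every point. We end with a constant subspace $L_0$. Choose a decomposition $V=W\oplus W^*$ with $W^*=L_0$.

By (\ref{adj}), the hyperplane $L_1\cap W^*$ has degree $\varpi_1$. So it equals $\Ann\nu(\cU_1)$ for an admissible $\nu:V_Z\to W$. We claim that $L_i\cap W^*=\Ann\nu(\cU_i)$ for all $i$. Assume this for $i-1$ and $i$, where $1\le i<k$. Intersecting along $\beta_i$-curves gives $A_i\cap W^*=\Ann\nu(\cU_{i+1})$, of dimension $n-i-1$. Hence $A_i^\perp\cap W^*$ has dimension $n-i+1$, and so
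$$
L_{i-1}=A_i+(A_i^\perp\cap W^*).
$$
At each point, $L_{i+1}\cap W^*$ lies between $A_i\cap W^*$ and $A_i^\perp\cap W^*$, and by parity it equals one of them. The second option would give $L_{i+1}=L_{i-1}$ at that point. This proves the claim.

Thus $L$ projects onto $\nu(\cU)$ with kernel $\Ann\nu(\cU)$. For $\nu(u)+\xi\in L_x$ and $u'\in\cU_x$, put $\eta_x(u,u')=\xi(\nu(u'))$. This is a well-defined section of $\Lambda^2\cU^*$, and $L=\theta_{\nu,\eta}$.
\end{proof}

\begin{lemma}\label{nonsplit}
Let $G$ have rank at least two. If $F$ has a quotient $\cO(\mu)$ and does not split, then $2\mu=N(\alpha)+\gamma$ for a simple root $\gamma$ which is not a neighbour of $\alpha$.
\end{lemma}

\begin{proof}
The weight $\mu$ is dominant. Put $\delta=N(\alpha)-2\mu$. Then $H^1(\cO(\delta))\ne0$, so $\delta'=\delta-(\delta_\gamma+1)\gamma$ is dominant for some simple root $\gamma$. In particular $\delta_\gamma\le-2$. If $\gamma$ were a neighbour of $\alpha$, we would have $\delta'_\alpha<\delta_\alpha=-2\mu_\alpha\le0$. So it is not, and $\delta_\gamma=-2\mu_\gamma$ with $\mu_\gamma>0$.

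Write $\delta=\epsilon-\mu_\gamma\gamma$, where $\epsilon_\gamma=0$. In $H^*(\cB,\mathbb Q)$ the classes $\epsilon$, $\gamma^2$ and $\delta^2=c_1(F)^2-4c_2(F)$ are pullbacks under $\pi_\gamma$. Therefore $0=\pi_{\gamma*}\delta^2=-4\mu_\gamma\epsilon$. Hence $\epsilon=0$ and $\delta'=(\mu_\gamma-1)\gamma$. Dominance forces $\mu_\gamma=1$, that is, $\delta=-\gamma$.
\end{proof}

\subsection{Roots on a simple edge}

\begin{prop}\label{simple}
Suppose that $\alpha$ is joined to a root $\beta$ by a simple edge. If $F$ does not split, then case {\rm (ii)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
With respect to $\beta$, write $(F^*)^-=\cO(-\mu)$, so that $\mu_\beta=0$. Let $L'$ be the corresponding subbundle adjacent to $L$. The roots $\alpha,\beta$ define a fibration of $\cB$ by flag varieties of type $A_2$. On each fibre $L$ sweeps out a plane, whose points are adjacent to one point of $\bar Y$. That point gives a constant line subbundle of $F^*$ on the fibre, which must be $(F^*)^-$. Thus $\mu_\alpha=0$ as well.

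Let $\gamma$ be as in Lemma \ref{nonsplit}. Since $\mu_\alpha=0$, we have $\gamma\ne\alpha$. The coefficients of $N(\alpha)-N(\gamma)=2(\mu-\omega_\gamma)$ are even and nonnegative. As the diagram is a tree, this forces $N(\gamma)=\omega_\beta$, and $N(\alpha)$ is either $\omega_\beta$ or of the form $\omega_\beta+2\omega_{\beta'}$. Up to diagram automorphisms, three cases remain, where $D_3=A_3$:
$$
\begin{array}{c|c|c|c|c|c}
G&\alpha&\beta&\gamma&\mu&s\\ \hline
D_m,\ m\ge3&\alpha_m&\alpha_{m-2}&\alpha_{m-1}&\omega_{m-1}&{\rm id}\\
B_3&\alpha_1&\alpha_2&\alpha_3&\omega_3&s_7\\
B_4&\alpha_3&\alpha_2&\alpha_1&\omega_1+\omega_4&s_9
\end{array}
$$
Let $V'$ be the orthogonal $G$-module containing the subspaces $s(x)$. Put $C_1=L\cap L'$, which has degree $\omega_\alpha+\mu$ by (\ref{adj}).

\smallskip
{\it Claim. There are a constant subspace $K\subset L$ of dimension $n-\frac12\dim V'$ and a linear map $\nu:V'\to V/K$ such that $\nu(s(x))\subset L_x/K$ for all $x$, and $C_1/K\subset\nu(V')$.}
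\smallskip

In the first two cases $\deg A=\omega_\beta$, and $A^+=C_1$ with respect to $\beta$. Hence $\deg A^-=N(\beta)-\omega_\alpha-\omega_\gamma$. This is $\omega_{m-3}$ for $D_m$ (zero if $m=3$), and $\omega_3$ for $B_3$. Apply Proposition \ref{descent} to $A$, with the arm $(\alpha_1,\dots,\alpha_{m-2})$ or $(\alpha_3,\alpha_2)$ of $X_\beta$. Here $V_Z=V'$, and we get $A/K=\nu(\cU)$. Over the fibre of $\cB\to X$ at $x$, the bundle $\cU$ spans $s(x)$. Since $A\subset L$ and $C_1=A^+$, the claim follows.

For $B_4$ we write weights by their coefficients in $\omega_1,\dots,\omega_4$. The simple roots are
$$
(2,-1,0,0),\quad(-1,2,-1,0),\quad(0,-1,2,-2),\quad(0,0,-1,2).
$$
The subbundles $L\supset C_1\supset C_2=A$ have degrees $0020$, $1011$, $0102$. Each row below applies Lemma \ref{pm} to a pair $C\subset D$ and defines a new subbundle $C^-$. Subscripts indicate the corank in $L$. Rows with an entry $D^-$ use part (iii) of the lemma, and the others use parts (i) and (ii).
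$$
\begin{array}{c|c|c|c|c|c|c}
\text{row}&C&D&\text{root}&D^-&C^-&\deg C^-\\ \hline
1&C_1&L&\alpha_4&&E_2&2010\\
2&E_2&C_1&\alpha_3&C_2&E_3&1101\\
3&C_2&C_1&\alpha_2&&C_3&0003\\
4&E_3&C_2&\alpha_1&&E_4&0200\\
5&E_3&C_2&\alpha_2&C_3&C_4&1002\\
6&C_4&E_3&\alpha_1&E_4&C_5&0101\\
7&C_5&C_4&\alpha_2&&C_6&0010\\
8&C_6&C_5&\alpha_3&&C_7&0001
\end{array}
$$
Apply Proposition \ref{descent} to $C_6$ with the arm $(\alpha_4,\alpha_3)$. We get $C_6/K=\nu(\cU)$, where $V_Z=V'$ and $\dim K=n-8$. By row 8, $C_5/K=\nu(\cU^+)$. At the base point, $\cU^+$ is spanned by the weight vectors with signs $({+}{+}{+}{+})$, $({+}{+}{+}{-})$, $({+}{+}{-}{+})$. These generate $s_9(x)$ under the stabilizer of $x$. As $C_5\subset L$, we obtain $\nu(s_9(x))\subset L_x/K$.

Rows 8, 7, 4, 3 give $C_5=C_6^+$, $C_4=C_5^+$, $C_2=E_3^+$, $C_1=C_2^+$, for the respective roots. Row 6 gives $E_3=C_4+E_4$ and $C_5\subset E_4$, whence $E_4=C_5^+$ with respect to $\alpha_4$. So a constant subspace containing $C_6$ also contains $C_1$. The claim is proved.

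The subspaces $s(x)$ cover the isotropic cone of $V'$. For $D_m$ and $B_3$ this holds because $G$ is transitive on the quadric. The group $Spin_9$ has two orbits on the quadric in $\PP(V')$ \cite{Igusa}, and the closed one, $GO(4,V_9)$, contains no $\PP^7$. So it holds for $B_4$ too.

By the claim, $\nu$ therefore maps $V'$ to $K^\perp/K$ and multiplies the quadratic form by a constant $c$. Suppose $c=0$. Then $C_1$ lies in a constant maximal isotropic subspace. The only maximal isotropic subspaces containing a fibre of $C_1$ are the fibres of $L$ and $L'$, so $L$ or $L'$ is constant. This is false. Hence a multiple of $\nu$ is an isometry $V'\cong K^\perp/K$, and $L_x/K=\nu(s(x))$.
\end{proof}

\subsection{Lagrangian grassmannians and the adjoint variety of $G_2$}

For these varieties $\alpha$ has a single neighbour $\beta$, and $N(\alpha)=d\omega_\beta$ with $d=2$ or $d=3$, respectively. The next proof uses the constancy of a second fundamental form along lines, in the spirit of Mok's parallel transport \cite{Mok}.

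\begin{lemma}\label{ranktwo}
Let $X$ be $Q^3=GS(2,V_4)$ or $G_2/P_2$. If $F$ does not split, then $\varphi$ factors through a standard extension of $GO(4,V_8)$.
\end{lemma}

\begin{proof}
By Lemma \ref{nonsplit}, the only possible quotient line bundle of $F$ is $\cO(\omega_\alpha)$.

The map $L'\mapsto(L\cap L')/A$ identifies $\PP(F^*)$ with $\PP(L/A)$. Comparing determinants gives $L/A\cong F(-\omega_\alpha)$. Let $\Gamma_x$ be the $\beta$-curve over $x\in X$. We obtain a map $L_x\to H^0(\Gamma_x,F)$, with kernel $K_x$ and image $H_x$, and $H_x$ generates $F$ on $\Gamma_x$.

A vector in $A_t$, for $t\in\Gamma_x$, gives a section vanishing at $t$. Taking its derivative at $t$ defines the second fundamental form
$$
\phi:A\to(L/A)(-\beta)=F(-2\omega_\beta).
$$
It is nonzero, since $A$ is not constant on $\Gamma_x$. Its source and target are pullbacks from $X_\beta$ under $\pi_\alpha$, hence so is $\phi$.

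On $\Gamma_x$ the bundle $F$ is $\cO(1)\oplus\cO(d-1)$ or $\cO\oplus\cO(d)$. Let $J\subset X$ be the closed set where the second type occurs. Over $J$ the image of $\phi$ lies in the summand $\cO(d)$.

{\it Case 1: $J=X$.} The summands $\cO(d)$ form a line subbundle of $F$. Generically it is given by the image of $\phi$, so it has degree zero on $\alpha$-curves. The quotient is then not $\cO(\omega_\alpha)$, a contradiction.

{\it Case 2: $J\ne X$, and $\dim H_x=5$ for general $x$.} Here $d=3$, and $\phi$ is surjective along a general $\Gamma_x$. Since $X_\beta$ has Picard number one, the locus $R\subset X_\beta$ where $\phi$ is not surjective has codimension at least two.

On the other hand, $F(-2\omega_\beta)$ has Euler characteristic $1$ on $\Gamma_x$, and $J$ is the set where its $H^1$ is nonzero. Locally $J$ is thus the degeneracy locus of an $e\times(e+1)$ matrix, so its components have codimension at most two. As $\pi_\beta^{-1}(J)\subset\pi_\alpha^{-1}(R)$, a component of the former is a component of the latter. It is then a union of $\alpha$-curves and a union of $\beta$-curves, hence all of $\cB$, which is absurd. So $J=\emptyset$. The summands $\cO(2)$ now form a subbundle whose quotient has degree one on $\beta$-curves, again a contradiction.

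{\it Case 3: $J\ne X$, and $\dim H_x\le4$ for general $x$.} Let $x$ be general. A nonzero section vanishing to order two at $t\in\Gamma_x$ exists only for $d=3$, and is a square in $H^0(\cO(2))$. If $H_x$ contained such sections for three values of $t$, it would contain $H^0(\cO(2))$. Since it also maps onto $H^0(\cO(1))$, it would have dimension five.

Hence $\ker\phi=K_x$ on a dense open subset of $\cB$. This subspace is constant along both general $\alpha$-curves and general $\beta$-curves. The two minimal parabolic subgroups generate $G$, so it is constant. Thus all $L_x$ contain a fixed subspace of dimension $n-4$, as required.
\end{proof}

\begin{lemma}\label{cover}
If $X=Q^3$ and $F$ does not split, then $\ker\hat\varphi$ is a non-isotropic line in $V_X$, and $\varphi$ is a double cover of a $\PP^3$.
\end{lemma}

\begin{proof}
Standard extensions do not change $F$, so we may take $Y=GO(4,V_8)\cong Q^6$. The map $\hat\varphi$ pulls the equation of $Q^6$ back to $c$ times that of $Q^3$. If $c=0$, the image of $\hat\varphi$ is isotropic and so has dimension at most four. Since $\PP(\ker\hat\varphi)$ misses $Q^3$, the assertion follows.

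By Witt's theorem, all morphisms with $c\ne0$ are conjugate under $Spin_8$. One of them is the embedding $\theta\circ\tau$ of $GS(2,V_4)$. Its bundle $F$ splits, because $\theta(\cU^-)$ and $\theta(\cU^+)$ are disjoint sections of $\PP(F^*)$. So $c\ne0$ is impossible.
\end{proof}

\begin{lemma}\label{lagr}
If $X=GS(m,V_{2m})$ with $m\ge3$, then $F$ splits.
\end{lemma}

\begin{proof}
The roots $\alpha,\beta$ define a fibration of $\cB$ by flag varieties of type $C_2$. The fibres map onto the three-dimensional quadrics $Q_T=\{x:x\supset T\}$, for $T\in GS(m-2,V_{2m})$. On a fibre, $F$ is the bundle attached to $\varphi|_{Q_T}$. It comes from a globally generated bundle on $\PP^3$ with $c_1=2$, whose class $c_2\ge0$ is independent of the fibre.

If $c_2\le1$, a general section on $\PP^3$ vanishes nowhere or along a line. The Koszul sequence and Serre duality show that the bundle has no intermediate cohomology. By Horrocks' criterion it is $\cO\oplus\cO(2)$ for $c_2=0$, and $\cO(1)^2$ for $c_2=1$.

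Let $c_2=0$. The summands $\cO(2)$ form a subbundle of $F$, with quotient $\cO(\mu)$ satisfying $\mu_\alpha=\mu_\beta=0$. No simple root $\gamma$ has $\gamma_\alpha=0$ and $\gamma_\beta=-2$. So $F$ splits by Lemma \ref{nonsplit}.

Let $c_2=1$. Then $F(-\omega_\beta)$ is trivial on the $\gamma$-curves for every $\gamma$. A Bott--Samelson resolution of $\cB$ is a tower of $\PP^1$-bundles with sections, whose fibres map to such curves. By induction on the tower, the pullback of $F(-\omega_\beta)$ is trivial. By the projection formula, so is $F(-\omega_\beta)$.

Let $c_2\ge2$. Then $F$ splits on no fibre. The linear spans $\det T\otimes\Lambda^2_0(T^\perp/T)$ of the quadrics $Q_T$ form an irreducible homogeneous bundle of rank five on $GS(m-2,V_{2m})$. By Lemma \ref{cover}, the kernel of $\hat\varphi$ cuts out a nowhere isotropic line subbundle. This is a direct summand, which is impossible.
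\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ splits, Proposition \ref{split} gives (i). This includes $X=\PP^1$, where $F$ is trivial. Suppose that $F$ does not split. If $\alpha$ lies on a simple edge, Proposition \ref{simple} gives (ii). Otherwise $X$ is $GS(m,V_{2m})$ with $m\ge2$, or $G_2/P_2$. Lemmas \ref{lagr} and \ref{ranktwo} give the factorization in (iii).

It remains to see that $\varphi$ is then not an embedding. For $Q^3$ this is Lemma \ref{cover}. For the fivefold $G_2/P_2$ we have $h^0(\cO(1))=14$, whereas a divisor in $Q^6$ has $h^0(\cO(1))\le8$.
\end{proof}

\begin{rem}
Both varieties in (iii) occur. For $Q^3$, take a double cover of $\PP^3=GO(3,V_6)$. For $G_2/P_2$, use the projection $\mathfrak g_2\to\mathfrak{sl}_3$. It maps the closure of the minimal nilpotent orbit finitely onto the nilpotent cone \cite{LS}, and the Killing form vanishes on that cone.
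\end{rem}

\subsection{Embeddings of grassmannians}

We now spell out the case left open in \cite{PT}.

\begin{coro}\label{classical}
Let $X$ be a grassmannian and $\varphi:X\hw Y=GO(n,V_{2n})$ a linear embedding whose image lies in no projective space on $Y$. Then one of the following holds, where $\sigma$ denotes a standard extension:
\begin{enumerate}
\item[\rm (a)] $X$ is a spinor grassmannian and $\varphi=\sigma$;
\item[\rm (b)] $X$ is not a spinor grassmannian and $\varphi=\sigma\circ\theta\circ\tau$;
\item[\rm (c)] $\varphi=\sigma\circ s_7$ or $\varphi=\sigma\circ s_9$;
\item[\rm (d)] $X$ is $GO(m-2,V_{2m})$ or $GO(m-2,V_{2m-1})$, $m\ge4$, and $\varphi$ is a twisted extension along a spinor arm.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem \ref{main} and Example \ref{arms}, we need only consider $\theta_{\nu,\eta}$ for a tautological arm, with $V_Z=T$. The module $H^0(\Lambda^2\cU^*)$ is irreducible, so $\eta$ is the restriction of some $b\in\Lambda^2T^*$. If $\nu$ is injective, extend $b$ to $W$ and replace $W$ by the graph of $b$. This makes $\eta$ zero and gives (b).

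Otherwise $X=GO(k,T)$ with $\dim T\ge2k+3$, and $\ker\nu$ is spanned by a non-isotropic vector $e$. Let $r$ be the reflection in $e$, and write $v^\flat=(v,\cdot)$. Then $\nu r=\nu$ and $b-r^*b=e^\flat\wedge w^\flat$ for some $w\perp e$. The space $w^\perp$ contains $e$ and is spanned by isotropic vectors. So it contains an isotropic vector not orthogonal to $e$, and this vector lies in some $U\in X$ with $U\subset w^\perp$. Then $rU\ne U$ but $\varphi(rU)=\varphi(U)$, a contradiction.
\end{proof}

The twist in (d) cannot always be removed. To show this, and for use in section \ref{S5}, we prove a uniqueness statement.

\begin{lemma}\label{centre}
Let $\varphi=\theta_{\nu,\eta}$ be a twisted extension along a spinor arm. Then $W^*$ is the only maximal isotropic subspace which meets every $\varphi(x)$ in dimension $n-2$.
\end{lemma}

\begin{proof}
Let $M$ be another one. As $\dim M\cap W^*\ge n-4$, its projection $M'\subset W$ satisfies $0<\dim M'\le4$. If $M'\cap\nu(\cU_x)=0$, then $M\cap\varphi(x)=\Ann(M'+\nu(\cU_x))$ has dimension less than $n-2$. So every line $\PP(\cU_x)$ meets the preimage of $\PP(M')$ under the finite map $Z\to\PP(W)$. This preimage has dimension at most three, while $\dim Z\ge6$. A general translate of a line therefore misses it, a contradiction.
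\end{proof}

\begin{example}
Take $X=GO(5,V_{14})$ and the surjection $\nu:V_Z\to W=V_{44}$ of Remark \ref{proj}. Since $h^0(\Lambda^2\cU^*)=\binom{14}{5}>\binom{44}{2}$, we can choose $\eta\notin\nu^*\Lambda^2W^*$. Then the embedding $\theta_{\nu,\eta}:X\hw GO(44,V_{88})$ does not factor through $\theta$ for any decomposition $V=W_1\oplus W_1^*$.

Indeed, otherwise the torus acting by $t$ on $W_1$ and by $t^{-1}$ on $W_1^*$ fixes the image pointwise. By Lemma \ref{centre} it fixes $W^*$. It acts on $V/W^*$ preserving $\nu(\cU)$, hence by scalars. So $W^*$ is one of its eigenspaces. The other is the graph of some $b\in\Lambda^2W^*$, and then $\eta=\nu^*b$.
\end{example}

\section{Equivariance}\label{S4}

An embedding $\varphi:G/P\hw H/Q$ is {\bf $G$-equivariant} if it intertwines the actions through a homomorphism $G\to H$. For non-spinor $Y$ the next result is \cite[Theorem 4.1]{PT}.

\begin{theorem}\label{equiv}
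Let $X$ and $Y$ be grassmannians, where $X$ is not $GO(m-2,V_{2m})$ or $GO(m-2,V_{2m-1})$ with $m\ge4$. A linear embedding $X\hw Y$ whose image lies in no projective space and in no quadric on $Y$ is $G$-equivariant.
\end{theorem}

\begin{proof}
If $Y$ is a spinor grassmannian, we are in one of the cases (a)--(c) of Corollary \ref{classical}, and these are equivariant. Otherwise Theorems \ref{ordinary} and \ref{isotropic} express the embedding through a tautological arm. The map $\nu$ is injective by the reflection argument above. If a form $\nu^*\kappa$ is present, it vanishes on all $\cU_x$, so it is zero or a multiple of the form defining $X$. In each case the action of $G$ extends to $V$, preserving $K$ and $\kappa$.
\end{proof}

It is natural to ask whether $Y$ may be any generalized grassmannian. It may not.

\begin{prop}
Let $Y\subset\PP(\mathfrak e_8)$ be the adjoint variety. There is a linear embedding $GO(2,V_9)\hw Y$ which is not $Spin_9$-equivariant and whose image lies in no projective space or quadric on $Y$.
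\end{prop}

\begin{proof}
The root $\alpha_2$ defines a grading $\mathfrak e_8=\bigoplus_{|i|\le3}\mathfrak g_i$ with $[\mathfrak g_0,\mathfrak g_0]=\mathfrak{sl}(W)$, $\dim W=8$, and
$$
\mathfrak g_1=\Lambda^3W^*,\qquad\mathfrak g_2=\Lambda^2W,\qquad\mathfrak g_3=W^*.
$$
The bracket $\mathfrak g_1\times\mathfrak g_2\to\mathfrak g_3$ is contraction. Let $\xi=w\wedge w'\ne0$, which is conjugate to a root vector, and let $a\in W^*$. Then
\begin{equation}\label{crit}
[\xi+a]\in Y\iff a(w)=a(w')=0 .
\end{equation}
Indeed, the condition on the right says that $a\in[\mathfrak g_1,\xi]$, and then $\xi+a\in\exp(\mathfrak g_1)\xi$. Conversely, if $[\xi+a]\in Y$, the grading torus gives $[\xi+ta]\in Y$ for all $t$. Hence $a\in[\mathfrak e_8,\xi]\cap\mathfrak g_3=[\mathfrak g_1,\xi]$.

Write $V_9=W\oplus\CC e$ as an orthogonal sum, and consider the isomorphism
$$
\Lambda^2V_9\to\mathfrak g_2\oplus\mathfrak g_3,\qquad\xi+e\wedge w\mapsto\xi+w^\flat .
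$$
An isotropic plane has a basis $w+te,\,w'$ with $w,w'\in W$ independent. Its image $[w\wedge w'+t(w')^\flat]$ lies in $Y$ by (\ref{crit}). We obtain a linear embedding whose image spans a $\PP^{35}$. Projective spaces on $Y$ have dimension at most $7$ \cite{LM}, so quadrics on $Y$ have dimension at most $15$. Neither can contain the image.

For an isotropic vector $p\ne0$, the isotropic planes through $p$ form a quadric spanning $\PP(p\wedge p^\perp)$. If $p\in W$, this span is mapped into $Y$ by (\ref{crit}). If $p=w+e$, it is not: take $p\wedge w'$ with $w'\in W$ non-isotropic and orthogonal to $w$. Since $Spin_9$ permutes these quadrics transitively, the embedding is not equivariant.
\end{proof}

\section{Linear embeddings into the spinor ind-grassmannian}\label{S5}

We follow \cite[Section 5]{PT}. A linear ind-grassmannian ${\bf X}$ is exhausted by grassmannians $X_j\subset G(k_j,T_j)$ of growing dimension, under standard extensions $U\mapsto U\oplus R_j$, where $T_{j+1}=T_j\oplus R_j\oplus R_j'$. A linear embedding ${\bf X}\hw{\bf Y}$ is a direct limit of linear embeddings $\varphi_j:X_j\hw Y_j$ between the terms of such exhaustions.

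For finite-dimensional $W$, let $S(W)$ be the spinor grassmannian of $W\oplus W^*$ containing the base point $W^*$. For $W'\subset W$, identify $S(W')$ with $\{L\in S(W):L\supset\Ann W'\}$. These subvarieties are exactly the images of standard extensions passing through the base point. For $W$ of countable dimension, let ${\bf S}(W)$ be the direct limit over its finite-dimensional subspaces.

The spinor ind-grassmannian, with a given exhaustion and a given base point, has the form ${\bf S}(W)$. A direct limit of standard extensions of spinor grassmannians is therefore an isomorphism onto some ${\bf S}(W')\subset{\bf S}(W)$. We again call it a {\bf standard extension}.

Two further constructions pass to the limit. First, let ${\bf X}$ be non-spinor, and let $\Sigma_j$ be the spinor grassmannian of $T_j\oplus T_j^*$ containing $\theta\tau(X_j)$. The standard extensions $\Sigma_j\hw\Sigma_{j+1}$, $L\mapsto L\oplus R_j\oplus(R_j')^*$, commute with $\theta\circ\tau$. This gives a linear embedding $\theta\circ\tau:{\bf X}\hw\varinjlim\Sigma_j$.

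Second, let ${\bf X}$ be ${\bf GO}^0(\infty,2)=\varinjlim GO(m-2,V_{2m})$ or ${\bf GO}^1(\infty,1)=\varinjlim GO(m-2,V_{2m-1})$. Choose spinor arms compatibly, so that their ends form a chain $Z_j\subset Z_{j+1}$. A linear map $\nu:\varinjlim V_{Z_j}\to W$, admissible on each term, and a section $\eta\in\varprojlim H^0(\cO_{X_j}(1))$ define a {\bf twisted extension} $\theta_{\nu,\eta}:{\bf X}\to{\bf S}(W)$.

\begin{theorem}
Let ${\bf Y}$ be the spinor ind-grassmannian, and let $\varphi:{\bf X}\hw{\bf Y}$ be a linear embedding whose image lies in no projective ind-space on ${\bf Y}$. Then one of the following holds:
\begin{enumerate}
\item[\rm (i)] ${\bf X}$ is the spinor ind-grassmannian and $\varphi$ is a standard extension;
\item[\rm (ii)] ${\bf X}$ is non-spinor and $\varphi=\sigma\circ\theta\circ\tau$ for a standard extension $\sigma$;
\item[\rm (iii)] ${\bf X}$ is ${\bf GO}^0(\infty,2)$ or ${\bf GO}^1(\infty,1)$, and $\varphi$ is a twisted extension.
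\end{enumerate}
\end{theorem}

\begin{proof}
If infinitely many $\varphi_j(X_j)$ lay in projective spaces on $Y_j$, their spans would form a projective ind-space containing the image. After passing to a subsequence, all $\varphi_j$ thus belong to the same one of the cases (a), (b), (d) of Corollary \ref{classical}. Case (a) gives (i).

In case (b), let $M_j$ be the nonempty variety of standard extensions $\sigma_j:\Sigma_j\hw Y_j$ with $\varphi_j=\sigma_j\circ\theta\circ\tau$. The subspaces $\theta\tau(x)$, $x\in X_j$, have zero intersection. So for $\sigma_{j+1}\in M_{j+1}$, the image $\sigma_{j+1}(\Sigma_j)$ consists of the subspaces containing $\bigcap_{x\in X_j}\varphi_{j+1}(x)$, and it lies in $Y_j$. Restriction thus defines morphisms $M_{j+1}\to M_j$.

Since $\CC$ is uncountable, a decreasing sequence of nonempty constructible sets has nonempty intersection. We can therefore choose $\sigma_1$ in the images of all $M_j$, then $\sigma_2$ over $\sigma_1$ in the images of all $M_j$ with $j\ge2$, and so on. The limit $\sigma$ satisfies (ii).

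In case (d), each $X_j$ has at most two spinor arms, so after passing to a further subsequence the arms used are compatible. Lemma \ref{centre}, applied to $X_j\to Y_{j+1}$, shows that the subspaces $W^*$ attached to the various $\varphi_j$ are the same point of ${\bf Y}$. Take it as the base point, and write ${\bf Y}={\bf S}(W)$ and $\varphi_j=\theta_{\nu_j,\eta_j}$. As $\cU$ has only scalar endomorphisms, $\varphi_j$ determines $(\nu_j,\eta_j)$ up to the substitution $(t\nu_j,t^2\eta_j)$. After successive rescaling these pairs are compatible, and their limit gives (iii).
\end{proof}

\end{document}
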